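# Space-time white noise in narrow channels: convergence to SPDEs on graphs and large deviations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cerrai and Hsu proved convergence to an SPDE on a graph, and a large deviation principle, for stochastic reaction-diffusion equations on narrow planar channels. They assume a Lipschitz drift and noise eigenvalues with $\sum\lambda_k^r<\infty$ for some $r<\infty$. We extend both results in three ways, on every bounded Lipschitz domain. First, they hold for every bounded noise operator for which the channel equation has $L^2$-valued solutions. Second, for white noise smoothed at scale $\sqrt\kappa$ in a channel of width $\epsilon$, there is a sharp transition at $\epsilon\log(1/\kappa)\asymp1$, where the drift on the graph becomes a Gaussian average of the original drift. Third, they hold for unsmoothed space-time white noise with a Wick-renormalised polynomial drift. No renormalisation remains on the graph.

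## 1. Introduction

### 1.1 Setting

Fix $T>0$ and a bounded Lipschitz domain $G\subset\mathbb R^2$, with points $z=(x,y)$. Let $H=L^2(G)$ with norm $\|\cdot\|$. Let $V=H^1(G)$ with $\|v\|_V^2=\|v\|^2+\frac12\|\nabla v\|^2$, and let $\mathcal L=L^2(0,T;H)$. For $0<\epsilon\le1$, let $A_\epsilon$ be the self-adjoint operator of the form
$$a_\epsilon(u,v)=\tfrac12\int_G\big(\partial_xu\,\partial_xv+\epsilon^{-2}\partial_yu\,\partial_yv\big)\qquad\text{on }V_\epsilon=V .$$
In the variables $(x,\epsilon y)$, $-A_\epsilon$ is half the Neumann Laplacian of a channel of width of order $\epsilon$. We study mild solutions of
$$du=(-A_\epsilon u+b(u))\,dt+\sqrt\eta\,Q\,dW,\qquad u(0)=u_0,\tag{1}$$
where $W$ is a cylindrical Wiener process on $H$ and $Q$ is a bounded operator.

Following [PR], let $V_0=\{v\in V:\partial_yv=0\}$, let $H_0$ be its closure in $H$, and let $P$ be the orthogonal projection onto $H_0$. Let $A_0$ be the operator in $H_0$ of the form $a_0=a_1|_{V_0}$. Put $S_\epsilon(t)=e^{-tA_\epsilon}$ and $R_\epsilon=(1+A_\epsilon)^{-1}$. For $\epsilon=0$ we compose these operators with $P$, so that they act on $H$.

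The limit equation and its controlled version, for $h\in\mathcal L$, are
$$d\bar u=(-A_0\bar u+\bar b(\bar u))\,dt+\sqrt\eta\,PQ\,dW,\qquad 
\partial_t\bar u^h=-A_0\bar u^h+\bar b(\bar u^h)+PQh.\tag{2}$$
Both start from $Pu_0$.

For the smooth domains of [CF, CH], these are exactly the equations on the graph $\Gamma$ studied there. Indeed, [CF] proves that $S_\epsilon(t)$ converges strongly to the lifted graph semigroup, which therefore equals $S_0(t)$ by Lemma 1 below. In that case $H_0=L^2(\Gamma,\nu)$, and $P$ averages over the connected components of the cross-sections.

**Definition.** Throughout, $0<\epsilon_n\to0$ and $0<\eta_n\to\eta\in[0,\infty)$. Let $X\supset H$ be a separable Hilbert space. Processes $u_n$ *have the graph limit $(\bar b,Q)$ in $X$* if the following two statements hold for every $\tau\in(0,T)$, and also for $\tau=0$ when $u_0\in H_0$.

* **(C)** $\mathbb E\sup_{t\in[\tau,T]}\|u_n(t)-\bar u(t)\|_X^p\to0$ for all $p<\infty$.
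* **(LD)** If $\eta=0$, then $(u_n)$ satisfies the large deviation principle in $C([\tau,T];X)$, on the scale $\eta_n\log\mathbb P$, with good rate function
$$I(\varphi)=\inf\{\tfrac12\|h\|_{\mathcal L}^2:\ \bar u^h|_{[\tau,T]}=\varphi\}.$$

### 1.2 Previous results

The following results assume that $b$ is Lipschitz and that $G$ is smooth with a finite graph.

* Cerrai and Freidlin [CF] proved (C) in $H$ for Hilbert–Schmidt $Q$.
* Cerrai and Hsu [CH] proved (C), and (LD) for $\eta_n=\epsilon_n^\delta$, when the eigenvalues of $Q$ satisfy $\sum\lambda_k^r<\infty$ for some $r<\infty$.
* Cui and Sheng [CS] allowed multiplicative noise and a general relation between $\epsilon_n$ and $\eta_n$. They assume $\sup_z\sum_k|Qe_k(z)|^2<\infty$, which makes $Q$ Hilbert–Schmidt.

To my knowledge, the condition in [CH] is the weakest noise condition treated so far. All these results require $Q$ to be compact.

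White noise is well understood on a *fixed* space. Wick-renormalised equations are solved in [DD, MW], and on rough spaces in [CY]. On the torus, [HRW] found that logarithmically small noise shifts the Allen–Cahn drift, and [HW] proved the corresponding large deviation principles; see also [CD]. These works do not treat collapsing domains.

### 1.3 New results

**Theorem 1 (optimal noise condition).** *Let $b$ be Lipschitz, $u_0\in H$, and $Q$ bounded. For each $\epsilon\in(0,1]$, the stochastic convolution in (1) is $H$-valued if and only if*
$$R_1^{1/2}Q\ \text{ is Hilbert–Schmidt.}\tag{3}$$
*Under (3), the solutions $u_n$ of (1) with parameters $\epsilon_n,\eta_n$ have the graph limit $(b,Q)$ in $H$.*

The $k$-th eigenvalue of $R_1$ is $O(1/k)$. By von Neumann's trace inequality, (3) therefore holds when the singular values of $Q$ satisfy $\sum\lambda_k^2/k<\infty$. So Theorem 1 contains both theorems of [CH]. It also covers $\lambda_k=1/\log(k+1)$ and, by Lemma 3, the non-compact operator $Q=P$.

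White noise, $Q=\mathrm{Id}$, violates (3). We approximate it by $S_\epsilon(\kappa/2)W$ with $0<\kappa\le1$. In the physical channel this is isotropic smoothing at length $\sqrt\kappa$. Put
$$c_{\epsilon,\kappa}=\frac{\epsilon}{4\pi}\log\frac1\kappa,\qquad \theta_n=\eta_n\,c_{\epsilon_n,\kappa_n},\qquad b^{[\theta]}(u)=\mathbb E\,b(u+\sqrt\theta\,\gamma),\quad\gamma\sim N(0,1).$$
Fix any $s>0$ and let $\mathcal H$ be the completion of $H$ in the norm
$$\|u\|_{\mathcal H}^2=\|Pu\|^2+\|R_1^{s/2}u\|^2 .$$
This norm controls $u$ in the Sobolev space of order $-s$, and the cross-sectional average $Pu$ in $L^2$.

**Theorem 2 (white-noise limit, Lipschitz drift).** *Let $u_0\in H$, and let $0<\kappa_n\to0$ at any rate. Let $b_n$ be uniformly Lipschitz, with $b_n^{[\theta_n]}\to\bar b$ pointwise. Then the solutions $u_n$ of (1) with parameters $\epsilon_n,\eta_n$, drift $b_n$ and noise operator $S_{\epsilon_n}(\kappa_n/2)$ have the graph limit $(\bar b,\mathrm{Id})$ in $\mathcal H$.*

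Next, fix an odd $N\ge3$. Call a polynomial *admissible* if it has degree $N$ and negative leading coefficient. Its Wick ordering $f^{[-\theta]}$ is the polynomial with $(f^{[-\theta]})^{[\theta]}=f$. Let $u_{\epsilon,\kappa}[f,\eta]$ solve (1) with drift $f^{[-\eta c_{\epsilon,\kappa}]}$ and noise operator $S_\epsilon(\kappa/2)$.

**Theorem 3 (space-time white noise).** *Let $u_0\in L^\infty(G)$.*

*(a) For admissible $f$ and fixed $\epsilon,\eta$, the solutions $u_{\epsilon,\kappa}[f,\eta]$ converge in probability in $C([0,T];\mathcal H)$ as $\kappa\to0$. Denote the limit by $u_{\epsilon,0}[f,\eta]$.*

*(b) Let $0\le\kappa_n\to0$; the choice $\kappa_n\equiv0$ is allowed. Let $f_n$ and $\bar b$ be admissible, with $f_n\to\bar b$ coefficientwise. Then $u_n=u_{\epsilon_n,\kappa_n}[f_n,\eta_n]$ has the graph limit $(\bar b,\mathrm{Id})$ in $\mathcal H$.*

Part (a) is of a known type and serves to define the solution. The new statement is (b). For example, the dynamical $\Phi^4_2$ model on the channel converges to the white-noise Allen–Cahn equation on the graph. The counterterm is a constant that does not depend on $G$.

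**Theorem 4 (sharp threshold).** *Suppose $\kappa_n>0$.*

*(a) The graph limits in Theorems 2 and 3(b) hold in $H$ if and only if $\theta_n\to0$.*

*(b) Suppose the channel drift is a fixed function $b$, either Lipschitz or an admissible polynomial, with $u_0$ as in the corresponding theorem. If $\theta_n\to\theta<\infty$, the drift on the graph is $b^{[\theta]}$. It equals $b$ only if $\theta=0$ or $b$ is affine.*

For instance, $u-u^3$ becomes $(1-3\theta)u-u^3$, which is no longer bistable when $\theta\ge1/3$. The drift $\sin u$ becomes $e^{-\theta/2}\sin u$, and by Theorem 2 this includes $\theta=\infty$.

We treat additive noise only, and we do not give rates of convergence.

**Method.** The main estimate is Lemma 2. It separates the two-dimensional singularity $\epsilon/(2\pi t)$ of the heat kernel from a remainder that is integrable uniformly in $\epsilon$, and it needs no analysis at the vertices. We combine it with the decomposition of [DD], energy estimates modelled on [MW], and the weak convergence method [BD].

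## 2. The semigroups

Constants $C$ never depend on $\epsilon$, $\kappa$ or $n$. Kernel bounds are for $0<t\le T_1:=2T+1$. Let $d(z)$ be the distance from $z$ to $\partial G$ in the maximum norm.

We use the following standard facts about bounded Lipschitz domains.

* There is an extension operator bounded on all $L^q$ and $W^{1,q}$ [St].
* $V\subset L^q$ compactly for $q<\infty$.
* $\|v\|_4^2\le C\|v\|\|v\|_V$ and $\|v\|^2\le C\|v\|_1\|v\|_V$ (the inequalities of Ladyzhenskaya and Nash).
* $\int_Gd^{-1/2}<\infty$.

Write $(S_\epsilon*g)(t)=\int_0^tS_\epsilon(t-r)g(r)\,dr$.

**Lemma 1.**

*(a) If $0\le\epsilon<\epsilon'\le1$, then $(\epsilon/\epsilon')^2R_{\epsilon'}\le R_\epsilon\le R_{\epsilon'}$.*

*(b) For $\epsilon\in[0,1]$, $S_\epsilon(t)$ has a symmetric kernel with $0\le K_\epsilon(t,z,z')\le C/t$ and $\int K_\epsilon(t,z,z')\,dz'=1$. Hence $\|S_\epsilon(t)\|_{HS}^2\le C/t$, and $\|S_\epsilon(t)\|_{L^2\to L^q}\le Ct^{-1/2+1/q}$ for $q\ge2$.*

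*(c) The map $(\epsilon,t)\mapsto S_\epsilon(t)$ is continuous on $[0,1]\times(0,T_1]$ in Hilbert–Schmidt norm.*

*(d) For $\varphi\in H_0$, $S_\epsilon(t)\varphi\to S_0(t)\varphi$ uniformly on $[0,T_1]$ as $\epsilon\to0$.*

*(e) If $g_n$ is bounded in $\mathcal L$ and $Pg_n\rightharpoonup Pg$, then $S_{\epsilon_n}*g_n\to S_0*g$ in $C([0,T];H)$.*

*Proof.* Part (a) follows from
$$\langle\varphi,R_\epsilon\varphi\rangle=\sup_{v\in V_\epsilon}\{2\langle\varphi,v\rangle-\|v\|^2-a_\epsilon(v,v)\}.$$
It shows that $R_\epsilon$ is norm continuous on $(0,1]$.

For continuity at $0$, let $\varphi_n\rightharpoonup\varphi$ in $H$ and put $v_n=R_{\epsilon_n}\varphi_n$. Then $\|v_n\|^2+a_{\epsilon_n}(v_n,v_n)$ is bounded, so every weak limit point of $v_n$ in $V$ lies in $V_0$. Testing against $V_0$ identifies this limit point as $R_0\varphi$. By compactness of $V\subset H$, both $v_n$ and $R_0\varphi_n$ converge to $R_0\varphi$ in $H$. Hence $\|R_\epsilon-R_0\|_{op}\to0$.

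Now $S_\epsilon(t)=\psi_t(R_\epsilon)$, where $\psi_t(\lambda)=e^{-t(1/\lambda-1)}$ and $\psi_t(0)=0$. The map $t\mapsto\psi_t\in C[0,1]$ is continuous for $t>0$. By polynomial approximation, $S_\epsilon(t)$ is jointly continuous in operator norm.

For $\epsilon>0$, $a_\epsilon$ is a conservative Dirichlet form and $a_\epsilon\ge a_1$. So Nash's inequality holds uniformly in $\epsilon$, and this gives (b) [Da, §2.4]. The bounds pass to the limit $\epsilon=0$. Letting $t\to0$ also shows that $P$ is a contraction on $L^\infty$.

Part (c) follows from $S_\epsilon(t)=S_\epsilon(t/2)^2$, since the factors are norm continuous and locally bounded in Hilbert–Schmidt norm.

For $\varphi\in V_0$ and $\epsilon\in[0,1]$, the spectral theorem gives $\|S_\epsilon(t)\varphi-\varphi\|^2\le t\,a_0(\varphi,\varphi)$. Together with (c) and density, this proves (d).

For (e), note that $\int_0^T\|S_{\epsilon_n}(t)-S_0(t)\|_{op}^2\,dt\to0$. It remains to see that $g\mapsto S_0*g=S_0*Pg$ is compact from $\mathcal L$ to $C([0,T];H)$. This map is the norm limit of its truncations to finitely many eigenfunctions of $A_0$, and these are compact by Arzelà–Ascoli. ∎

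Let $k_\epsilon(t,z)=\|K_\epsilon(t/2,z,\cdot)\|^2$ be the diagonal of the kernel, and put
$$D_\epsilon(t,z)=k_\epsilon(t,z)-\frac{\epsilon}{2\pi t}.$$

**Lemma 2.** *For all $\epsilon\in[0,1]$,*
$$|D_\epsilon(t,z)|\le C\min\Big\{\frac1t,\ \frac1{d(z)\sqrt t}\Big\}.\tag{4}$$
*For each $m<\infty$, the map $\epsilon\mapsto D_\epsilon\in L^1(0,T_1;L^m(G))$ is continuous on $[0,1]$. Moreover, $\|S_0(t)\|_{HS}^2\le Ct^{-3/4}$ for $t\le T$.*

*Proof.* First let $\epsilon>0$, so that $K_\epsilon$ is smooth in the interior. Fix $z=(x,y)$ and put $d=d(z)$ and $\ell=\epsilon d$. The rectangle $B=(x-\ell,x+\ell)\times(y-d,y+d)$ lies in $G$. In the variables $(x,\epsilon y)$, it is a square of side $2\ell$, and the equation
$$\partial_tw=\tfrac12(\partial_x^2+\epsilon^{-2}\partial_y^2)w$$
is the standard heat equation. The interior estimate for the heat equation therefore gives, for every solution on $(t-\ell^2/4,t]\times B$,
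$$|w(t,z)|\le \frac{C}{\ell d}\ \sup_{t-\ell^2/4<r\le t}\int_B|w(r)|.\tag{5}$$

*Case $t\le\ell^2$.* Let $p_t(x,y)=\frac\epsilon{2\pi t}e^{-(x^2+\epsilon^2y^2)/2t}$ be the whole-plane kernel. For $\varphi\in H$, extended by zero, put $w(t)=S_\epsilon(t)\varphi-p_t*\varphi$ on $G$. Then $w(t)\to0$ in $H$ as $t\to0$. Extended by zero to negative times, $w$ is therefore a solution on $\mathbb R\times G$.

Since $\|w(r)\|_1\le2\|\varphi\|_1$, (5) gives $|w(t,z)|\le C\|\varphi\|_1/(\ell d)$. Thus $|K_\epsilon(t,z,z')-p_t(z-z')|\le C/(\ell d)$ for all $z'\in G$. Taking $z'=z$ gives $|D_\epsilon(t,z)|\le C/(d\sqrt t)$.

*Case $\ell^2\le t\le d^2$.* Let $w(r)=S_\epsilon(r)\varphi$ with $\|\varphi\|=1$. For $r\ge t/4$ we have $\|\partial_xw(r)\|\le Ct^{-1/2}$. Apply the inequality
$$\sup\psi^2\le\frac1{2d}\int\psi^2+2\int|\psi\psi'|$$
on the horizontal segments of the square of side $2d$ centred at $z$. This gives
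$$\int_Bw(r)^2\le 2\ell\Big(\frac1{2d}+Ct^{-1/2}\Big)\le C\ell t^{-1/2}.$$
By (5) at time $t/2$ and Cauchy–Schwarz, $w(t/2,z)^2\le C/(d\sqrt t)$. Taking the supremum over $\varphi$ gives $k_\epsilon(t,z)\le C/(d\sqrt t)$. Also $\epsilon/t=\ell/(dt)\le1/(d\sqrt t)$.

*Case $t\ge d^2$.* Here (4) follows from Lemma 1(b).

For fixed $t$, Lemma 1(c) shows that $\epsilon\mapsto k_\epsilon(t,\cdot)$ is continuous in $L^1(G)$. It is uniformly bounded, so it is also continuous in $L^m$. In particular, (4) holds a.e. for $\epsilon=0$.

By (4), $|D_\epsilon|\le Ct^{-1}(\sqrt t/d)^{1/(2m)}$. Hence
$$\|D_\epsilon(t)\|_m\le Ct^{-1+1/(4m)}.$$
Dominated convergence gives the continuity claim. The case $m=1$ gives the last claim, because $\|S_0(t)\|_{HS}^2=\|D_0(2t)\|_1$. ∎

**Lemma 3.** *The operator $PR_1^{1/2}$ is Hilbert–Schmidt. So is $JR_1^{1/2}$, where $J:H\to\mathcal H$ is the inclusion.*

*Proof.* Take a Whitney decomposition of $G$ into squares $\square$, with side $\ell_\square$ and left edge at $x_\square$. On $\square$ we have $d\le C\ell_\square$. For $j\ge0$, let $e_{\square,j}$ be the $L^2$-normalisation of $1_\square\cos(\pi j(x-x_\square)/\ell_\square)$. These functions are orthonormal. Their closed span contains $H_0$, because on each square a function in $H_0$ depends only on $x$.

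For $j\ge1$, integration by parts gives $\|e_{\square,j}\|_{V^*}\le C\ell_\square/j$. The embedding $V\subset L^8$ gives $\|e_{\square,0}\|_{V^*}\le C\ell_\square^{3/4}$. Since $\|R_1^{1/2}\varphi\|=\|\varphi\|_{V^*}$,
$$\|R_1^{1/2}P\|_{HS}^2\le\sum_{\square,j}\|e_{\square,j}\|_{V^*}^2\le C\sum_\square\ell_\square^{3/2}\le C\int_Gd^{-1/2}<\infty .$$
Finally, $\operatorname{Tr}R_1^{1+s}=C_s\int_0^\infty t^se^{-t}\operatorname{Tr}S_1(t)\,dt$ is finite by Lemma 1(b). ∎

## 3. The stochastic convolution

We use the equivalence of moments on Wiener chaos of bounded order [Ja].

Let $\alpha=(\epsilon,\kappa)\in\Lambda:=[0,1]^2$, and write $0$ for $(0,0)$. For a separable Hilbert space $X$ and bounded operators $J:H\to X$ and $Q:H\to H$, put
$$\Psi_\alpha(t)=JS_\epsilon(t+\kappa/2)Q,\qquad Z_\alpha(t)=\int_0^t\Psi_\alpha(t-r)\,dW(r).$$
The next lemma replaces the factorisation method, which needs more than (3). For related continuity criteria in the diagonal case, see [IMMTZ].

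**Lemma 4.** *(a) Let $\Psi$ be $\Psi_\alpha$ or $\Psi_\alpha-\Psi_{\alpha'}$, and suppose $\mu=\int_0^T\|\Psi\|_{HS}^2\,dt<\infty$. Then $Y(t)=\int_0^t\Psi(t-r)\,dW(r)$ has a continuous version in $X$, and*
$$\Big\|\sup_{t\le T}\|Y(t)\|_X^2\Big\|_{L^p(\Omega)}\le\mu+C_p\|J\|\|Q\|\sqrt\mu .$$
*(b) If $JR_1^{1/2}$ or $R_1^{1/2}Q$ is Hilbert–Schmidt, then $\alpha\mapsto Z_\alpha\in L^p(\Omega;C([0,T];X))$ is continuous on $\Lambda$ for every $p<\infty$.*

*Proof.* (a) First let $J$ have finite rank. The spectral theorem and the inequality $(1-e^{-\lambda\delta})^2\le\lambda\delta$ give
$$\mathbb E\langle Y(t)-Y(t'),\varphi\rangle_X^2\le C\|J\|^2\|Q\|^2|t-t'|\,\|\varphi\|_X^2 .$$
In particular, $Y$ has a continuous version.

For centred jointly Gaussian vectors $U,U'$, Wick's formula gives
$$\operatorname{Var}\langle U,U'\rangle=\operatorname{Tr}(C_UC_{U'})+\operatorname{Tr}(C_{UU'}^2)\le2\|C_U\|_{op}\operatorname{Tr}C_{U'},$$
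where $C_U,C_{U'},C_{UU'}$ are the covariance and cross-covariance operators. Take $U=Y(t)-Y(t')$ and $U'=Y(t)+Y(t')$, so that $\operatorname{Tr}C_{U'}\le4\mu$. Then $F(t)=\|Y(t)\|_X^2-\mathbb E\|Y(t)\|_X^2$ satisfies
$$\mathbb E|F(t)-F(t')|^2\le C\|J\|^2\|Q\|^2\mu\,|t-t'| .$$
The process $F$ lies in the second chaos and $F(0)=0$. Kolmogorov's criterion therefore gives $\|\sup_t|F(t)|\|_{L^p}\le C_p\|J\|\|Q\|\sqrt\mu$. Since $\mathbb E\|Y(t)\|_X^2\le\mu$, the bound follows.

For general $J$, let $\Pi_k\uparrow\mathrm{Id}$ be finite-rank orthogonal projections in $X$. The bound for $(\Pi_l-\Pi_k)J$ shows that $\Pi_kY$ is Cauchy in $L^{2p}(\Omega;C([0,T];X))$. Pass to the limit.

(b) Since $\int_0^Te^{-2\lambda t}dt\asymp(1+\lambda)^{-1}$, Lemma 1(a) gives
$$\int_0^T\|S_\epsilon(t+\kappa/2)\varphi\|^2dt\le\int_0^T\|S_\epsilon(t)\varphi\|^2dt\asymp\langle\varphi,R_\epsilon\varphi\rangle\le\langle\varphi,R_1\varphi\rangle .\tag{6}$$
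Take $\varphi_k=J^*e_k$ or $\varphi_k=Qe_k$, with $(e_k)$ an orthonormal basis, so that $\sum_k\langle\varphi_k,R_1\varphi_k\rangle<\infty$. By (6), $\int_0^T\|\Psi_\alpha\|_{HS}^2\,dt$ is finite. Moreover,
$$\int_0^T\|\Psi_\alpha-\Psi_{\alpha'}\|_{HS}^2\,dt\le C\sum_k\int_0^T\|(S_\epsilon(t+\kappa/2)-S_{\epsilon'}(t+\kappa'/2))\varphi_k\|^2dt.$$
Each term tends to $0$ as $\alpha'\to\alpha$ by Lemma 1(c), and (6) dominates the series. Now apply (a). ∎

For the rest of this section let $Q=\mathrm{Id}$. Let $\Lambda^\circ=\{\alpha\in\Lambda:\kappa>0\text{ or }\epsilon=0\}$, and set $c_\alpha=0$ when $\epsilon=0$. For $\alpha\in\Lambda^\circ$, Lemmas 1, 2 and 4(a) show that $Z_\alpha$ is continuous in $H$. It is thus a Gaussian random field $Z_\alpha(t,z)$, with variance $\frac12\int_\kappa^{2t+\kappa}k_\epsilon(r,z)\,dr$. Consequently,
$$\rho_\alpha(t,z):=\mathbb EZ_\alpha(t,z)^2-c_\alpha=\frac12\int_\kappa^{2t+\kappa}D_\epsilon(r,z)\,dr+\frac\epsilon{4\pi}\log(2t+\kappa).\tag{7}$$
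The covariance $C_{\alpha\alpha'}(t,z,z')=\mathbb E Z_\alpha(t,z)Z_{\alpha'}(t,z')$ is the kernel of
$$\int_0^tS_\epsilon(r+\kappa/2)S_{\epsilon'}(r+\kappa'/2)\,dr.\tag{8}$$
The right side of (7), and the operator (8), define $\rho_\alpha$ and $C_{\alpha\alpha'}$ for all $\alpha,\alpha'\in\Lambda$.

**Lemma 5.** *(a) For every $m<\infty$, the functions $\rho_\alpha\in L^m((0,T)\times G)$ and $C_{\alpha\alpha'}\in L^m((0,T)\times G^2)$ depend continuously on $\alpha,\alpha'\in\Lambda$.*

*(b) As $\alpha\to0$ in $\Lambda^\circ$, $\mathbb E(Z_\alpha-Z_0)^2-c_\alpha\to0$ in $L^1((0,T)\times G)$. The same holds in $L^1(G)$ at $t=T$.*

*Proof.* (a) For $\rho_\alpha$, use (7) and Lemma 2. The integrand in (8) has a kernel with values in $[0,C/r]$ and total integral $|G|$. Its $L^m(G^2)$ norm is therefore at most $Cr^{-1+1/m}$. For fixed $r$, this kernel is continuous in $(\alpha,\alpha')$ in $L^2(G^2)$, and hence in $L^m(G^2)$. Apply dominated convergence.

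(b) The function in question equals $\rho_\alpha-\rho_0-2\mathbb E[(Z_\alpha-Z_0)Z_0]$. By (7) and Lemma 2, $\rho_\alpha-\rho_0\to0$ in both senses. At each time, the $L^1(G)$ norm of the last expectation is at most
$$\int_0^T\|S_\epsilon(r+\kappa/2)-S_0(r)\|_{HS}\,\|S_0(r)\|_{HS}\,dr.$$
The integrand tends to $0$ and is at most $Cr^{-1/2}r^{-3/8}$. ∎

## 4. Reduction to a pathwise statement

Put $\alpha_n=(\epsilon_n,\kappa_n)$. In Theorem 1 take $\kappa_n=0$ and $X=H$. In Theorems 2 and 3 take $Q=\mathrm{Id}$ and $X=\mathcal H$. In every case $J$ is the inclusion, the noise operator is $Q_n=S_{\epsilon_n}(\kappa_n/2)Q$, and we write $b_n$ for the channel drift.

Let $\xi_n=\sqrt{\eta_n}Z_{\alpha_n}$ and $\xi=\sqrt\eta Z_0$. By Lemmas 3 and 4,
$$\xi_n\to\xi\quad\text{in }L^p(\Omega;C([0,T];X))\text{ for all }p<\infty.\tag{9}$$

For $h\in\mathcal L$, let $v_n^h$ and $\bar v^h$ be the pathwise solutions of
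$$\begin{aligned}\partial_tv+A_{\epsilon_n}v&=b_n(\xi_n+v)+Q_nh,&v(0)&=u_0,\\ \partial_t\bar v+A_0\bar v&=P(\bar b(\xi+\bar v)+Qh),&\bar v(0)&=Pu_0.\end{aligned}\tag{10}$$
For polynomial drifts these are constructed in Section 6. We have $u_n=\xi_n+v_n^0=\mathcal G_n(W)$ for a measurable map $\mathcal G_n$, and $\bar u=\xi+\bar v^0$.

Let $\mathcal B_M$ be the closed ball of radius $M$ in $\mathcal L$. With the weak topology it is compact and metrisable.

**Proposition 6.** *The graph limit holds in $X$ if (9) and the following conditions hold.*

1. *The random variables $\sup_t\|v_n^0(t)\|$ and $\sup_t\|\bar v^0(t)\|$ are bounded in every $L^p(\Omega)$, $p<\infty$, uniformly in $n$.*
2. *For predictable $\mathcal B_M$-valued $h$, $\mathcal G_n(W+\eta_n^{-1/2}\int_0^\cdot h)=\xi_n+v_n^h$ a.s.*
3. *Every subsequence has a further subsequence along which the following holds almost surely: whenever $h_n\rightharpoonup h$ in $\mathcal L$, we have $v_n^{h_n}\to\bar v^h$ in $C([\tau,T];H)$.*

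*Proof.* Condition 3 with $h_n=0$ gives $v_n^0\to\bar v^0$ in probability. By condition 1,
$$v_n^0\to\bar v^0\quad\text{in }L^p(\Omega;C([\tau,T];H)).\tag{11}$$
Together with (9), this is (C).

Now let $\eta=0$, so that $\xi=0$ and $\bar v^h=\bar u^h$. By the criterion of [BD], (LD) follows from two properties, for each $M$:

* the set $\{\bar u^h:h\in\mathcal B_M\}$ is compact;
* if predictable $\mathcal B_M$-valued controls $h_n$ converge in law to $h$, then $\mathcal G_n(W+\eta_n^{-1/2}\int_0^\cdot h_n)\to\bar u^h$ in law.

For maps on a compact metric space, if $\Phi_n(h_n)\to\Phi(h)$ whenever $h_n\to h$, then $\Phi$ is continuous and $\Phi_n\to\Phi$ uniformly. So condition 3 shows that $h\mapsto\bar u^h$ is continuous on $\mathcal B_M$, which gives the first property. It also shows that $v_n^{h_n}-\bar u^{h_n}\to0$ in probability for any random $h_n\in\mathcal B_M$. With (9), condition 2 and the continuous mapping theorem, this gives the second. ∎

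To verify condition 3 we use a comparison function. Suppose that $h_n\rightharpoonup h$ and $\bar b(\xi+\bar v^h)\in\mathcal L$. Put
$$\tilde v_n=S_{\epsilon_n}(\cdot)u_0+S_{\epsilon_n}*\big(\bar b(\xi+\bar v^h)+Q_nh_n\big).$$
By Lemma 1(d), $S_{\epsilon_n}(\kappa_n/2)\varphi\to\varphi$ for $\varphi\in H_0$. By self-adjointness, $PQ_nh_n\rightharpoonup PQh$. Lemma 1(c)–(e) then gives
$$\tilde v_n\to\bar v^h\quad\text{in }C([\tau,T];H)\text{ and in }\mathcal L.\tag{12}$$

## 5. Lipschitz drifts: proofs of Theorems 1 and 2

By (6), $\int_0^T\|S_\epsilon(t)Q\|_{HS}^2\,dt$ is finite exactly when $\operatorname{Tr}(Q^*R_\epsilon Q)$ is finite. By Lemma 1(a), this is equivalent to (3). This proves the first assertion of Theorem 1.

Let $L$ be a common Lipschitz constant of the $b_n$. It is also one for $b_n^{[\theta_n]}$ and for $\bar b$.

**Lemma 7.** *In the setting of Theorem 1 or 2, for each $\varphi\in\mathcal L$ and $p<\infty$,*
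$$\Delta_n(\varphi):=b_n(\xi_n+\varphi)-\bar b(\xi+\varphi)\to0\quad\text{in }L^p(\Omega;L^2(0,T;V^*)).$$

*Proof.* For Theorem 1 this follows from (9). For Theorem 2, put $Y_n=\sqrt{\eta_n}(Z_{\alpha_n}-Z_0)$. We first show that, for deterministic $\psi\in\mathcal L$,
$$b_n(Y_n+\psi)\to\bar b(\psi)\quad\text{in }L^p(\Omega;L^2(0,T;V^*)).\tag{13}$$

*The mean.* Pointwise in $(t,z)$,
$$|\mathbb Eb_n(Y_n+\psi)-b_n^{[\theta_n]}(\psi)|\le L\,|\mathbb EY_n^2-\theta_n|^{1/2}.$$
The right side tends to $0$ in $\mathcal L$ by Lemma 5(b). Also $b_n^{[\theta_n]}(\psi)\to\bar b(\psi)$ in $\mathcal L$ by dominated convergence.

*The fluctuation.* Let $\Phi_n=b_n(Y_n+\psi)-\mathbb Eb_n(Y_n+\psi)$. For jointly Gaussian real $U,U'$ and $L$-Lipschitz $f,g$, the Gaussian interpolation formula gives
$$|\operatorname{Cov}(f(U),g(U'))|\le L^2|\operatorname{Cov}(U,U')|.$$
Applying this to the covariance kernel of $\Phi_n(t)$, we obtain
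$$\begin{aligned}\mathbb E\|\Phi_n(t)\|_{V^*}^2&=\operatorname{Tr}(R_1\operatorname{Cov}\Phi_n(t))\\&\le L^2\eta_n\|R_1\|_{HS}\,\|(C_{\alpha_n\alpha_n}-C_{\alpha_n0}-C_{0\alpha_n}+C_{00})(t)\|_{L^2(G^2)}.\end{aligned}$$
The time integral of the right side tends to $0$ by Lemma 5(a).

Moreover, $\|\Phi_n\|_{L^2(0,T;V^*)}$ is an $L$-Lipschitz function of the Gaussian vector $Y_n\in\mathcal L$, whose covariance operator has norm at most $4\eta_nT^2$. By Gaussian concentration, each of its moments is bounded in $n$. This proves (13) for all $p$.

Now (13) extends to random $\psi$ with finitely many values, by summing over those values. No independence is needed. By the uniform Lipschitz bound, it follows that $b_n(Y_n+\psi_n)\to\bar b(\psi)$ whenever $\psi_n\to\psi$ in $L^p(\Omega;\mathcal L)$. Take $\psi_n=\sqrt{\eta_n}Z_0+\varphi$. ∎

We now check the conditions of Proposition 6.

*Condition 1.* Since $a_\epsilon\ge a_1$, the energy estimate gives
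$$\sup_t\|v_n^0\|\le C\big(\|u_0\|+\|b_n(\xi_n)\|_{L^2(0,T;V^*)}\big),$$
and likewise for $\bar v^0$. Apply Lemma 7 with $\varphi=0$.

*Condition 2.* The solution $u_n$ is a continuous function of $\xi_n$, and the shift of $W$ adds $S_{\epsilon_n}*Q_nh$ to $\xi_n$.

*Condition 3.* Pass to a subsequence along which, almost surely, $\Delta_n(\varphi)\to0$ for all $\varphi$ in a countable dense subset of $\mathcal L$. The maps $\Delta_n$ are $2L$-Lipschitz, so on this event the convergence holds for every $\varphi\in\mathcal L$.

Fix such an $\omega$, let $h_n\rightharpoonup h$, and put $w=v_n^{h_n}-\tilde v_n$. Then $w(0)=0$ and
$$\partial_tw+A_{\epsilon_n}w=b_n(\xi_n+v_n^{h_n})-b_n(\xi_n+\bar v^h)+\Delta_n(\bar v^h).$$
Testing with $w$ and applying Gronwall's lemma gives
$$\sup_t\|w\|\le C\big(\|\tilde v_n-\bar v^h\|_{\mathcal L}+\|\Delta_n(\bar v^h)\|_{L^2(0,T;V^*)}\big)\to0.$$
With (12), this is condition 3. Theorems 1 and 2 follow. ∎

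## 6. Polynomial drifts: proof of Theorem 3

Put $q=4N$ and $\sigma=1/(20N)$.

### 6.1 Wick powers

Fix a square containing $G$, and let $\mathcal D_j$ be the set of its $4^j$ dyadic subsquares of generation $j$. For a function $\zeta$ on $G$, extended by zero, let $\zeta_\square$ be its average over $\square$. Let $E$ be the completion of $L^\infty(G)$ in the norm
$$\|\zeta\|_E=\sum_{j\ge0}2^{-j\sigma}\max_{\square\in\mathcal D_j}|\zeta_\square| .$$
This space is separable, and it contains $L^m(G)$ continuously for $m>2/\sigma$. We claim that
$$|\langle\zeta,\varphi\rangle|\le C\|\zeta\|_E\,\|\varphi\|_1^{1-\sigma}\|\varphi\|_{W^{1,1}}^\sigma.\tag{14}$$

To see this, take $\zeta$ bounded and extend $\varphi$ by the extension operator. Let $\mathsf P_j$ be the averaging operator on $\mathcal D_j$, with $\mathsf P_{-1}=0$. Then
$$\langle\zeta,\varphi\rangle=\sum_{j\ge0}\langle\mathsf P_j\zeta,(\mathsf P_j-\mathsf P_{j-1})\varphi\rangle.$$
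By Poincaré's inequality, $\|(\mathsf P_j-\mathsf P_{j-1})\varphi\|_1\le C\min\{\|\varphi\|_1,2^{-j}\|\varphi\|_{W^{1,1}}\}$. This proves (14), and the pairing extends to $\zeta\in E$ by continuity.

Define Hermite polynomials by $\sum_k\frac{a^k}{k!}\mathsf H_k(u;c)=e^{au-a^2c/2}$. For $\alpha\in\Lambda^\circ$, put $Z_\alpha^{:k}=\mathsf H_k(Z_\alpha;c_\alpha)$. By Lemma 5(a), this function lies in $L^m(\Omega\times(0,T)\times G)$ for every $m<\infty$. Note that $Z_0^{:k}=Z_0^k$ is the ordinary power.

**Lemma 8.** *For all $k$ and all $m<\infty$, the map $\alpha\mapsto Z_\alpha^{:k}\in L^m(\Omega\times(0,T);E)$ extends continuously from $\Lambda^\circ$ to $\Lambda$.*

*Proof.* We may assume $m>4/\sigma$. For $\alpha,\alpha'\in\Lambda^\circ$,
$$\mathbb E\big[e^{aZ_\alpha(t,z)-a^2c_\alpha/2}\,e^{a'Z_{\alpha'}(t,z')-a'^2c_{\alpha'}/2}\big]=e^{a^2\rho_\alpha(t,z)/2+a'^2\rho_{\alpha'}(t,z')/2+aa'C_{\alpha\alpha'}(t,z,z')}.$$
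So $\mathbb E[Z_\alpha^{:k}(t,z)Z_{\alpha'}^{:k}(t,z')]$ is a fixed polynomial in $\rho_\alpha$, $\rho_{\alpha'}$ and $C_{\alpha\alpha'}$.

Put $\zeta=Z_\alpha^{:k}-Z_{\alpha'}^{:k}$ and $\Xi(t,z,z')=\mathbb E\zeta(t,z)\zeta(t,z')$. By Lemma 5(a) and the compactness of $\Lambda$, we have $\Xi\to0$ in $L^m((0,T)\times G^2)$ as $|\alpha-\alpha'|\to0$. Equivalence of moments and Hölder's inequality give
$$\|\zeta(t)_\square\|_{L^m(\Omega)}\le C\Big(|\square|^{-2}\iint_{(\square\cap G)^2}\Xi(t)\Big)^{1/2}\le C|\square|^{-1/m}\|\Xi(t)\|_m^{1/2}.$$
Taking the maximum over $\mathcal D_j$ costs a factor $4^{j/m}$. Hence
$$\big\|\,\|\zeta(t)\|_E\big\|_{L^m(\Omega)}\le C\sum_j2^{-j\sigma+4j/m}\,\|\Xi(t)\|_m^{1/2}\le C\|\Xi(t)\|_m^{1/2}.$$
Integrating in $t$ shows that the map is uniformly continuous on the dense set $\Lambda^\circ$. ∎

### 6.2 The remainder equation, uniformly in $\epsilon$

Fix $u_0\in L^\infty(G)$ and let $\mathcal E=L^{10N}(0,T;E)^N$. For $\epsilon\in[0,1]$, $\beta>0$, $\zeta=(\zeta_j)_{0\le j<N}\in\mathcal E$ and $g\in\mathcal L$, consider
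$$\partial_tv+A_\epsilon v=-\beta v^N+\sum_{j<N}\zeta_jv^j+g,\qquad v(0)=S_\epsilon(0)u_0.\tag{15}$$
The equation is tested against $\varphi\in V_\epsilon$, with $\langle\zeta_jv^j,\varphi\rangle:=\langle\zeta_j,v^j\varphi\rangle$. We seek solutions in
$$\mathcal S_\epsilon=C([0,T];H)\cap L^2(0,T;V_\epsilon)\cap L^\infty(0,T;L^q).$$

**Proposition 9.** *Equation (15) has a unique solution in $\mathcal S_\epsilon$. It satisfies*
$$\sup_t\|v\|_q^q\le Ce^{C\|g\|_{\mathcal L}^2}\big(1+\|\zeta\|_{\mathcal E}^{10N}\big).\tag{16}$$
*The map $(\zeta,g)\mapsto v\in C([0,T];H)$ is Lipschitz on bounded sets. All constants are uniform in $\epsilon\in[0,1]$ and in $\beta$ in compact subsets of $(0,\infty)$.*

*Proof.* *Step 1: bounded data.* Suppose that the $\zeta_j$ and $g$ are bounded functions. Choose $R\ge\|u_0\|_\infty$ so large that the right side of (15) is negative at $v=R$ and positive at $v=-R$. Truncate $v$ to $[-R,R]$ on the right side, and solve the resulting Lipschitz equation.

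Each space $V_\epsilon$, including $V_0$, is stable under composition with Lipschitz functions. Testing with $(v-R)_+$ and $(-v-R)_+$ shows that $|v|\le R$. So $v$ solves (15).

*Step 2: the bound (16) for bounded data.* Put
$$U=1+\int v^{5N-1}+\int v^{q-2}|\nabla v|^2 .$$
Testing with $v^{q-1}$ gives, for some $c>0$,
$$\frac1q\frac d{dt}\|v\|_q^q+c\,(U-1)\le\sum_{j<N}|\langle\zeta_j,v^{j+q-1}\rangle|+|\langle g,v^{q-1}\rangle|.$$
Since $\|v^{q/2}\|_V^2\le CU$, we have $\|v\|_r\le C_rU^{1/q}$ for all $r<\infty$. Let $k=j+q-1$, so that $k\le5N-2$. Then
$$\|v^k\|_1\le CU^{1-1/(5N)},\qquad \|\nabla v^k\|_1\le k\|v^{q/2-1}\nabla v\|\,\|v^{k-q/2}\|\le CU^{k/q}\le CU^2 .$$
By (14) and Young's inequality, for any $\delta>0$,
$$|\langle\zeta_j,v^k\rangle|\le C\|\zeta_j\|_E\,U^{1-1/(10N)}\le\delta U+C_\delta\|\zeta_j\|_E^{10N}.$$
Next, $\|v^{q-1}\|\le C(1+\|v^{q/2}\|_4^2)\le C(1+\|v\|_q^{q/2}U^{1/2})$. Therefore
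$$|\langle g,v^{q-1}\rangle|\le\delta U+C_\delta(1+\|g\|^2)(1+\|v\|_q^q).$$
Take $\delta$ small and apply Gronwall's lemma to obtain (16).

*Step 3: stability.* Let $v,v'\in\mathcal S_\epsilon$ solve (15) with general data $(\zeta,g)$ and $(\zeta',g')$, and with the same $\beta$. In this step, constants may depend on bounds for the data and for the $L^\infty(0,T;L^q)$ norms of $v$ and $v'$. Put $M(t)=1+\|v\|_V+\|v'\|_V$.

For $j<N$, Hölder's inequality gives $\|v^j\varphi\|_1\le C\|\varphi\|$ and $\|v^j\varphi\|_{W^{1,1}}\le CM\|\varphi\|_V$. By (14), for every $\chi\in E$,
$$\|\chi v^j\|_{V^*}+\|\chi v'^j\|_{V^*}\le C\|\chi\|_EM^\sigma.\tag{17}$$
So the right side of (15) lies in $L^2(0,T;V^*)$, and the energy identity holds. Testing the two equations with $v$ and $v'$ respectively gives
$$\int_0^TM^2\le C+C\Big(\int_0^TM^2\Big)^{(1+\sigma)/2}.$$
Hence $\int_0^TM^2\le C$.

Let $w=v-v'$ and write $v^j-v'^j=w\pi_j$, where $\pi_j$ is a polynomial in $(v,v')$ of degree at most $N-2$. Then $\|\pi_j\|_4\le C$ and $\|\nabla\pi_j\|_{4/3}\le CM$. It follows that
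$$\|w^2\pi_j\|_1\le C\|w\|_4^2\le C\|w\|\|w\|_V,$$
$$\|\nabla(w^2\pi_j)\|_1\le C\|\nabla w\|\|w\|_4+CM\|w\|_8^2\le CM\|w\|_V^2 .$$
By (14), Young's inequality and $2/(1-\sigma)\le3$,
$$|\langle\zeta_j,w^2\pi_j\rangle|\le C\|\zeta_j\|_EM^\sigma\|w\|^{1-\sigma}\|w\|_V^{1+\sigma}\le\delta\|w\|_V^2+C_\delta\big(1+\|\zeta_j\|_E^3M^{3\sigma}\big)\|w\|^2 .$$
Also $(v^N-v'^N)w\ge0$. Test the difference of the equations with $w$, and use (17) for the terms $(\zeta_j-\zeta_j')v'^j$. This gives
$$\frac d{dt}\|w\|^2+\|w\|_V^2\le C\Big(1+\sum_j\|\zeta_j\|_E^3M^{3\sigma}\Big)\|w\|^2+C\sum_j\|\zeta_j-\zeta_j'\|_E^2M^{2\sigma}+\|g-g'\|^2 .$$
Since $\frac3{10N}+\frac{3\sigma}2\le1$, Hölder's inequality in time and Gronwall's lemma yield
$$\sup_t\|w\|^2+\int_0^T\|w\|_V^2\le C\big(\|\zeta-\zeta'\|_{\mathcal E}^2+\|g-g'\|_{\mathcal L}^2\big).\tag{18}$$
In particular, solutions are unique.

*Step 4: general data.* Bounded data are dense in $\mathcal E\times\mathcal L$. By (16) and (18), the solutions $v_l$ for approximating data converge in $C([0,T];H)\cap L^2(0,T;V_\epsilon)$ to some $v\in\mathcal S_\epsilon$ satisfying (16).

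We have $v_l^N\to v^N$ in $\mathcal L$. For the other terms, use (17) and the following consequence of (14), with $M$ formed from $v_l$ and $v$:
$$|\langle\zeta_j,(v_l^j-v^j)\varphi\rangle|\le C\|\zeta_j\|_E\,\|v_l-v\|^{1-\sigma}M^\sigma\|\varphi\|_V .$$
Thus $v$ solves (15). The Lipschitz property follows from (16) and (18). ∎

### 6.3 Conclusion of the proof

Let $f(u)=\sum_{k\le N}\beta_ku^k$ be admissible. Then $f^{[-\theta]}=\sum_k\beta_k\mathsf H_k(\cdot\,;\theta)$. For $\alpha\in\Lambda^\circ$, the binomial formula for Hermite polynomials gives
$$f^{[-\eta c_\alpha]}(\sqrt\eta Z_\alpha+v)=\beta_Nv^N+\sum_{j<N}\zeta_jv^j,\qquad\zeta_j=\sum_{k=j}^N\beta_k\binom kj\eta^{(k-j)/2}Z_\alpha^{:(k-j)}.$$
By Lemma 8, the second formula defines $\zeta(\alpha,\eta,f)$ for all $\alpha\in\Lambda$. It is continuous in $(\alpha,\eta,f)$ with values in $L^m(\Omega;\mathcal E)$, for every $m<\infty$.

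Let $v$ solve (15) with this $\zeta$, with $\beta=-\beta_N$ and $g=0$. Put $u_\alpha[f,\eta]=\sqrt\eta Z_\alpha+v$.

For $\kappa>0$, this is the mild solution of the smoothed equation. It is the only one with paths in $L^{2N}((0,T)\times G)$, since by Lemma 1(b) the remainder of any such solution lies in $\mathcal S_\epsilon$. For $\alpha=0$ we have $c_0=0$, so $u_\alpha[f,\eta]$ solves the graph equation with drift $f$. Theorem 3(a) follows from Lemmas 3, 4 and 8 and Proposition 9.

For (b), put $\zeta^n=\zeta(\alpha_n,\eta_n,f_n)$ and $\bar\zeta=\zeta(0,\eta,\bar b)$. Let $-\beta^{(n)}$ be the leading coefficient of $f_n$. We interpret the two equations in (10) as (15) with data $(\zeta^n,Q_nh)$ and $(\bar\zeta,h)$ respectively. We check the conditions of Proposition 6.

*Condition 1* follows from (16) and Lemma 8.

*Condition 2.* For $\kappa_n>0$, both sides solve the same controlled equation, so they agree by pathwise uniqueness.

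For $\kappa_n=0$, fix $n$ and let $\kappa\to0$ in the identity for $\kappa>0$. By Girsanov's theorem, the law of the shifted Wiener process is absolutely continuous with respect to that of $W$. So the left side converges in probability by Theorem 3(a). The right side converges by Lemmas 4 and 8 and Proposition 9, because $S_{\epsilon_n}(\kappa/2)h\to h$ in $\mathcal L$.

*Condition 3.* Pass to a subsequence along which $\zeta^n\to\bar\zeta$ in $\mathcal E$ almost surely. Fix $\omega$ for which this holds and for which $\xi$ lies in $L^m((0,T)\times G)$ for all $m<\infty$. Each $\bar\zeta_j$ is a polynomial in $\xi$, so it lies in these spaces too.

Let $h_n\rightharpoonup h$. Since $\bar v^h\in L^\infty(0,T;L^{4N})$, we have $\bar b(\xi+\bar v^h)\in\mathcal L$, and (12) applies. The bound on $\|S_\epsilon(t)\|_{L^2\to L^q}$ in Lemma 1(b) is square integrable in $t$. Hence $\tilde v_n\in\mathcal S_{\epsilon_n}$, and $\tilde v_n$ is bounded in $L^\infty(0,T;L^{4N})$. Interpolating with (12) gives $\tilde v_n\to\bar v^h$ in $L^{3N}((0,T)\times G)$. Therefore
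$$g_n:=\bar b(\xi+\bar v^h)+\beta^{(n)}\tilde v_n^N-\sum_{j<N}\bar\zeta_j\tilde v_n^j\ \longrightarrow\ 0\quad\text{in }\mathcal L.$$

Now $\tilde v_n$ and $v_n^{h_n}$ both solve (15) with parameters $\epsilon_n,\beta^{(n)}$. Their data are $(\bar\zeta,Q_nh_n+g_n)$ and $(\zeta^n,Q_nh_n)$ respectively. These data are bounded and their difference tends to $0$. By Proposition 9, $\sup_t\|v_n^{h_n}-\tilde v_n\|\to0$. With (12), this is condition 3. ∎

## 7. Proof of Theorem 4

(a) With $Y_n=\sqrt{\eta_n}(Z_{\alpha_n}-Z_0)$, we have
$$u_n-\bar u=Y_n+(\sqrt{\eta_n}-\sqrt\eta)Z_0+(v_n^0-\bar v^0).$$
By Lemma 4(a) and (11), the last two terms tend to $0$ in $L^2(\Omega;C([\tau,T];H))$. By Lemma 5(b),
$$\mathbb E\|Y_n(T)\|^2=\theta_n|G|+o(1).$$
So (C) in $H$ forces $\theta_n\to0$.

Conversely, suppose $\theta_n\to0$. Put $\mu_n=\mathbb E\|Z_{\alpha_n}(T)-Z_0(T)\|^2$, so that $\eta_n\mu_n\to0$. Lemma 4(a) with $X=H$ gives
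$$\Big\|\sup_t\|Y_n\|^2\Big\|_{L^p(\Omega)}\le\eta_n\big(\mu_n+C_p\sqrt{\mu_n}\big)\to0.$$
Thus (9) holds with $X=H$, and Proposition 6 applies.

(b) Apply Theorem 2 with $b_n=b$, or Theorem 3 with $f_n=b^{[\theta_n]}$. If $b^{[\theta]}=b$ with $\theta>0$, then $(1-e^{-\theta\lambda^2/2})\hat b(\lambda)=0$ as a distribution. Hence $\lambda^2\hat b=0$, and $b$ is affine. ∎

## References

[BD] A. Budhiraja, P. Dupuis, A variational representation for positive functionals of infinite dimensional Brownian motion, *Probab. Math. Statist.* 20 (2000). See also A. Budhiraja, P. Dupuis, V. Maroulas, Large deviations for infinite dimensional stochastic dynamical systems, *Ann. Probab.* 36 (2008).

[CD] S. Cerrai, A. Debussche, Large deviations for the dynamic $\Phi^{2n}_d$ model, arXiv:1705.00541.

[CF] S. Cerrai, M. Freidlin, SPDEs on narrow domains and on graphs: an asymptotic approach, *Ann. Inst. H. Poincaré Probab. Statist.* 53 (2017), 865–899.

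[CH] S. Cerrai, W.-T. Hsu, SPDEs on narrow channels and graphs: convergence and large deviations in case of non smooth noise, arXiv:2403.13493.

[CS] J. Cui, D. Sheng, Large and moderate deviation principles for stochastic partial differential equation on graph, arXiv:2509.05622.

[CY] H. Chen, Y. Yang, Wick renormalized parabolic stochastic quantization equations on rough metric measure spaces, arXiv:2605.05442.

[Da] E. B. Davies, *Heat Kernels and Spectral Theory*, Cambridge University Press, 1989.

[DD] G. Da Prato, A. Debussche, Strong solutions to the stochastic quantization equations, *Ann. Probab.* 31 (2003).

[HRW] M. Hairer, M. D. Ryser, H. Weber, Triviality of the 2D stochastic Allen–Cahn equation, arXiv:1201.3089.

[HW] M. Hairer, H. Weber, Large deviations for white-noise driven, nonlinear stochastic PDEs in two and three dimensions, arXiv:1404.5863.

[IMMTZ] I. Iscoe, M. B. Marcus, D. McDonald, M. Talagrand, J. Zinn, Continuity of $\ell^2$-valued Ornstein–Uhlenbeck processes, *Ann. Probab.* 18 (1990).

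[Ja] S. Janson, *Gaussian Hilbert Spaces*, Cambridge University Press, 1997.

[MW] J.-C. Mourrat, H. Weber, Global well-posedness of the dynamic $\Phi^4$ model in the plane, arXiv:1501.06191.

[PR] M. Prizzi, K. P. Rybakowski, The effect of domain squeezing upon the dynamics of reaction-diffusion equations, *J. Differential Equations* 173 (2001).

[St] E. M. Stein, *Singular Integrals and Differentiability Properties of Functions*, Princeton University Press, 1970, Chapter VI.
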